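\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[Pluri-canonical Maps and Albanese Fibers]
{Pluri-canonical Maps and the Albanese Fiber Dimension in Positive
Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a smooth projective variety of general type in
characteristic $p>0$ whose generic Albanese fiber has dimension $d$.
We show that if $K_X$ is nef on this fiber, then $|mK_X|$ is
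birational for all $m$ beyond a bound depending only on $d$. For
$d\leqslant 2$ no nefness is needed, and $m\geqslant 12$ suffices. For
$d=1$ and $p>2$, $m\geqslant 6$ suffices. The Albanese map may be
inseparable.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of general type over an
algebraically closed field $k$, and let $a:X\to A$ be its Albanese
map. Write $X_\eta$ for the generic fiber of $X\to a(X)$ and $d$ for
its dimension. One expects $|mK_X|$ to be birational as soon as $m$ is
large in terms of $d$, however large $\dim X$ may be. In
characteristic zero, \cite{CH} shows that $m=6$ works for $d=1$ and
$m=7$ works for $d=2$. Later improvements include $m=4$ for $d=1$ in
\cite{JS} and $m=6$ for $d=2$ in \cite{Sun}.

In characteristic $p>0$ and for $d=0$, \cite{YZ} shows that $|4K_X|$
is birational if $a$ is separable, and \cite{LZ} shows that $|6K_X|$
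is always birational. The paper \cite{LZ} also gives a criterion for
nef and big divisors in terms of Frobenius stable sections on
$X_\eta$. It deduces that $m\geqslant 22$ works for irregular minimal
threefolds, and $m\geqslant 18$ if $p>2$.

We prove the following bounds, which hold in every dimension.

\begin{theorem}\label{intro}
(See Theorem \ref{main}) Suppose that $\operatorname{char}k=p>0$. Then
$|mK_X+P|$ induces a birational map for every $P\in\Pic^0(A)$ in each
of the following cases:
\begin{enumerate}
\item $K_X$ is nef on $X_\eta$ and $m\geqslant M(d)$, where $M(d)$ is
an effective constant independent of $\dim X$ and of $p$;
\item $d=2$ and $m\geqslant 12$;
\item $d\leqslant 1$ and $m\geqslant 9$;
\item $d\leqslant 1$, $m\geqslant 6$, and either $p>2$ or $X\to a(X)$
is separable.
\end{enumerate}
\end{theorem}

In particular, $m\geqslant 12$ works for all irregular threefolds of
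general type, in every positive characteristic. The case in which
$d\geqslant 3$ and $X_\eta$ is not minimal is not settled here. We
reduce it to a question about $X_\eta$ alone: if $|lK_{X_\eta}|$ is
generically finite, then $m\geqslant 3dl+6$ works.

The proof has three parts. First, we extend sections from $X_\eta$ by
means of the Frobenius trace, Fujita vanishing and the Fourier-Mukai
transform, as in \cite{H}, \cite{YZ} and \cite{LZ}. Iterating this
extension, in the manner of the proofs of invariance of plurigenera in
\cite{Siu} and \cite{Paun}, removes the need for a minimal model of
$X$. A related weak positivity theorem is in \cite{Ejiri}. Second, we
bound Seshadri constants from below on the normalized geometric
generic fiber, which may be singular and uniruled. Here we use the gap
argument of \cite{EKL}, with Frobenius roots in place of
differentiation in parameters. For Seshadri constants of adjoint
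divisors in dimensions two and three, see \cite{R}. Third, we convert
these bounds into sections as in \cite{MS} and \cite{LZ}, and multiply
sections as in \cite{CH} and \cite{PP}.

\section{Frobenius Traces}

We write line bundles additively and often omit pull-backs. By a
\textbf{sufficiently ample} divisor we mean a sufficiently large
multiple of a fixed ample divisor. Fujita vanishing \cite{F} says
that if $\cG$ is a coherent sheaf on a projective scheme over a field
and $G$ is sufficiently ample, then $H^i(\cG(G+N))=0$ for all $i>0$
and all nef line bundles $N$.

Let $Y$ be a normal variety over a perfect field of characteristic
$p>0$. Its dualizing sheaf $\omega_Y$ consists of the rational top
forms that are regular on the smooth locus. Let $F$ be the absolute
Frobenius morphism, and let $q=p^e$. The iterated Cartier operator
gives a \textbf{trace map} $\Tr^e:F^e_*\omega_Y(qL)\to\omega_Y(L)$ for
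every line bundle $L$.

On an open set with \'etale coordinates $y_1,\dots,y_r$, put
$dy=dy_1\wedge\dots\wedge dy_r$. Every regular function $f$ has a
unique expansion with regular coefficients
\begin{equation}\label{expansion}
f=\sum_{0\leqslant\alpha_i<q}f_\alpha^q\,y^\alpha,\qquad
f_\alpha\,dy=\Tr^e\Big(f\prod_i y_i^{q-1-\alpha_i}\,dy\Big).
\end{equation}
As in \cite{BMS}, let $f^{[1/q]}$ be the ideal generated by the
$f_\alpha$. Then $\Tr^e(f\omega_Y)=f^{[1/q]}\omega_Y$. By uniqueness,
$f^{[1/q]}$ is contained in an ideal $\mathfrak b$ if and only if $f$
lies in the ideal $\mathfrak b^{[q]}$ generated by the $q$-th powers
of elements of $\mathfrak b$.

\begin{lemma}\label{local}
Let $\fm$ be the maximal ideal at a smooth point of $Y$, not
necessarily closed, of codimension at most $c$. Let $\ord$ be the
$\fm$-adic order, and let $s\geqslant 1$.
\begin{enumerate}
\item We have $\ord f^{[1/q]}\leqslant(\ord f)/q$.
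\item If $\ord f\geqslant(c+s-1)q$, then $f^{[1/q]}\subseteq\fm^s$.
\item If $\ord f<q$ and $n+\ord f\geqslant(c+s-1)q$, then
$\phi\mapsto\Tr^e(f\phi)$ induces a surjection
$\omega_Y/\fm^n\omega_Y\to\omega_Y/\fm^s\omega_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{expansion}. If $x^\beta$ is a monomial
of degree at least $(c+s-1)q$ in $c$ generators of $\fm$, then
$\sum\lfloor\beta_i/q\rfloor\geqslant s$, so
$x^\beta\in(\fm^s)^{[q]}$. This proves (2). The map in (3) is well
defined by (2) and surjective by (1).
\end{proof}

The \textbf{Seshadri constant} $\epsilon(N;z)$ of a nef divisor $N$
at a smooth rational point $z$ is the largest $t$ such that $N-tE$ is
nef on the blow-up of $z$, where $E$ is the exceptional divisor. It
is unchanged by extension of the base field. Over an algebraically
closed field it is the infimum of $N\cdot C/\mult_zC$ over all
integral curves $C$ through $z$.

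\begin{lemma}\label{jets}
Let $N$ be a nef line bundle on a projective variety over a field.
Let $S$ be a set of $r$ smooth rational points with
$\epsilon(N;z)\geqslant\epsilon$ for $z\in S$, and let $\cG$ be a
coherent sheaf that is invertible near $S$. If $G$ is sufficiently
ample, then for all $n\geqslant 0$ the space $H^0(\cG(G+nN))$ surjects
onto $\bigoplus_{z\in S}\cG(G+nN)\otimes\cO/\fm_z^{\lfloor
n\epsilon/r\rfloor}$.
\end{lemma}

\begin{proof}
Let $E$ be the exceptional divisor of the blow-up of $S$. By
averaging, $N-(\epsilon/r)E$ is nef, so $nN-sE$ is nef for
$s=\lfloor n\epsilon/r\rfloor$. By Fujita vanishing on the blow-up,
there is $c>0$ such that $H^1(\cG(G-cE+nN-sE))=0$ for all $n$ and all
sufficiently ample $G$. The Leray sequence gives
$H^1(\cG(G+nN)\otimes\mathcal I_S^{c+s})=0$.
\end{proof}

\section{Fourier-Mukai Transform}

From now on, $\operatorname{char}k=p>0$, and $a:X\to A$ is as in the
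introduction. Let $\eta$ be the generic point of $a(X)$ and $\kappa$
its residue field. Then $X_\eta$ is a regular projective variety over
$\kappa$. Its canonical divisor is the restriction of $K_X$, which is
big.

We call a coherent sheaf $\cE$ on $A$ \textbf{acyclic} if
$H^i(A,\cE\otimes P)=0$ for all $i>0$ and all $P\in\Pic^0(A)$. The
Fourier-Mukai transform enters only through the following result.

\begin{proposition}\label{fm}
If $\cE$ is acyclic and $\cE\to k(b)$ is a surjection onto a
skyscraper sheaf of length one, then $H^0(A,\cE\otimes P)\to k(b)$ is
surjective for general $P\in\Pic^0(A)$.
\end{proposition}

\begin{proof}
This is \cite[2.1]{H}; see also \cite{PP}.
\end{proof}

It follows that $\bigoplus_PH^0(\cE\otimes P)\otimes P^{-1}\to\cE$ is
surjective, since its cokernel has no quotient of length one.

To a line bundle $L$ on $X$ we attach two $\kappa$-subspaces of
$H^0(X_\eta,L)$. Trivialize each $P\in\Pic^0(A)$ at $\eta$, and let
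$V(L)$ be the span of the restrictions of all the spaces $H^0(X,L+P)$.
Let $W(L)$ be the sum of the images at $\eta$ of all morphisms
$\cE\to a_*L$ with $\cE$ acyclic. Taking a finite direct sum, we see
that a single $\cE$ has image $W(L)$. We have
$$W(L)\subseteq V(L),\qquad V(L)\cdot V(L')\subseteq V(L+L'),$$
where a product of spaces means the span of the products. We say that
$W(L)$ is \textbf{birational} if it is nonzero and the ratios of its
elements generate $k(X)$ over $\kappa$.

The next proposition is a variant of the multiplication arguments in
\cite{CH} and \cite[Theorem 3.4]{LZ}.

\begin{proposition}\label{criterion}
Suppose that $W(L_i)\neq 0$ for $i=1,2,3$ and that $W(L_1+L_2)$ is
birational. Then $|L_1+L_2+L_3+P|$ induces a birational map for every
$P\in\Pic^0(A)$.
\end{proposition}

\begin{proof}
Put $L=L_1+L_2$. Choose morphisms $\cE_i\to a_*L_i$ and $\cE\to a_*L$
from acyclic sheaves with images $W(L_i)$ and $W(L)$. There is a dense
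open set $X^\circ$ on which $a^*\cE_i\to L_i$ and $a^*\cE\to L$ are
surjective and the induced map $X^\circ\to\mathbb P(\cE)$ is an
immersion. It suffices to separate every length two subscheme
$\zeta\subseteq X^\circ$.

The map $\cE\to a_*(L|_\zeta)$ is surjective. This is clear if
$a|_\zeta$ is a closed immersion. Otherwise $\zeta$ is embedded in a
fiber of $\mathbb P(\cE)$, where $\cO(1)$ is very ample.

By Proposition \ref{fm}, there are dense open sets
$U_i\subseteq\Pic^0(A)$ such that for $Q\in U_i$ some section of
$\cE_i\otimes Q$ induces a section of $L_i+Q$ with no zero on $\zeta$.
The translates $Q+U_1$ with $Q\in U_2$ cover $\Pic^0(A)$, so finitely
many translates $Q_j+U_1$ do. Multiplication by sections of $L_2+Q_j$
with no zero on $\zeta$ gives a morphism from an acyclic sheaf
$$\cG=\cE\oplus\bigoplus_j(\cE_1\otimes Q_j^{-1})\longrightarrow a_*L.$$

Fix a point $x\in\zeta$. By construction,
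$H^0(\cG\otimes Q)\to(L+Q)|_x$ is surjective for every
$Q\in\Pic^0(A)$. Hence the kernel of $\cG\to a_*(L|_x)$ is acyclic.
This kernel surjects onto the length one sheaf
$a_*(L\otimes\mathcal I_x/\mathcal I_\zeta)$. By Proposition \ref{fm},
$|L+Q|$ separates $\zeta$ for general $Q$. Choose such a $Q$ with
$P-Q\in U_3$, and multiply by a section of $L_3+P-Q$ with no zero on
$\zeta$.
\end{proof}

\section{Extension Theorems}

Let $\pi:Y\to X$ be a generically finite surjective morphism from a
normal projective variety. Duality gives a nonzero morphism
$T:\pi_*\omega_Y\to\omega_X$, whether or not $\pi$ is separable. Let
$Y_\eta$ be the fiber of $a\pi$ over $\eta$. The vanishing argument in
the next lemma is that of \cite[Section 4]{YZ}.

\begin{lemma}\label{lift}
Let $G$ be sufficiently ample on $Y$. For all line bundles $L,M$ on
$X$, all $q=p^e$ and all $\gamma\in H^0(Y,qL-M-G)$, we have
$$T\Tr^e\big(\gamma\cdot V(M)\cdot H^0(Y_\eta,\omega_Y(G))\big)
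\subseteq W(K_X+L).$$
\end{lemma}

\begin{proof}
Let $s\in H^0(X,M+P)$ and $\mathcal F=F^e_*\omega_Y(G-P)$. For $N$ nef
and $i>0$, Fujita vanishing gives
$$H^i(Y,\mathcal F\otimes N)=H^i(Y,\omega_Y(G-P+qN))=0.$$
Taking for $N$ the pull-back of a sufficiently ample divisor on $A$,
we get $R^i(a\pi)_*\mathcal F=0$ for $i>0$. Taking $N\in\Pic^0(A)$,
we then see that $(a\pi)_*\mathcal F$ is acyclic. Multiplication by
$\gamma s$, followed by $\Tr^e$ and $T$, maps this sheaf to
$a_*\omega_X(L)$. The image at $\eta$ is
$T\Tr^e(\gamma sH^0(Y_\eta,\omega_Y(G)))$. Now sum over $s$ and $P$.
\end{proof}

We now show that, up to one fixed factor, all products of
$l$-canonical forms on $X_\eta$ come from $X$.

\begin{proposition}\label{tower}
Let $l\geqslant 1$ and $R=H^0(X_\eta,lK_X)$. There are $c>0$ and a
nonzero section $\sigma\in H^0(X,cK_X)$ such that
$\sigma R^u\subseteq V((c+ul)K_X)$ for all $u\geqslant 0$.
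\end{proposition}

\begin{proof}
Let $\mathcal B$ be the kernel of $\Tr:F_*\omega_X\to\omega_X$. Choose
$H$ so ample that for $0\leqslant i\leqslant l$ the divisor
$M_i=H+iK_X$ is very ample and $H^1(X_\eta,\mathcal B(p^eM_i))=0$ for
all $e\geqslant 0$. This is possible by Fujita vanishing. Adding to
$H$ a sufficiently ample divisor from $A$, we may also assume that
$V(H)=H^0(X_\eta,H)$.

\vspace{0.3cm}\textbf{Claim:} For every effective divisor $\Gamma$ on
$X$ and all $e\gg 0$, the map
$$\Tr^e:H^0(X_\eta,\omega_X(qM_i-\Gamma))\to H^0(X_\eta,\omega_X(M_i))$$
is surjective.

Indeed, let $p^{e_0}$ exceed the multiplicity of $\Gamma$ at every
point. By Lemma \ref{local}(1),
$F^{e_0}_*\omega_X(-\Gamma)\to\omega_X$ is surjective. By Serre
vanishing, $\Tr^{e_0}$ maps the first space onto
$H^0(X_\eta,\omega_X(p^{e-e_0}M_i))$ for $e\gg 0$. Each of the
remaining $e-e_0$ traces is surjective by the choice of $H$.

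\vspace{0.3cm}We prove by induction that
\begin{equation}\label{induction}
R^u\cdot H^0(X_\eta,M_i)\subseteq V(M_i+ulK_X)\qquad
(u\geqslant 0,\ 0\leqslant i\leqslant l).
\end{equation}
The case $(u,i)=(0,0)$ holds. The case $(u,l)$ implies $(u+1,0)$,
because $R\cdot H^0(X_\eta,M_0)\subseteq H^0(X_\eta,M_l)$.

Assume the case $(u,i)$ with $i<l$, and let $\rho\in R^u$. Take $G$
as in Lemma \ref{lift} for $Y=X$, with $\omega_X(G)$ globally
generated. The divisor $L=M_i+ulK_X$ is big, so for some $b>0$ there
is a nonzero $\gamma\in H^0(X,bL-G)$. Let $\Gamma$ be its divisor.
Since $M_i$ is very ample, for $q\gg 0$ we have
\begin{align*}
V((q-b)L)\cdot H^0(X_\eta,\omega_X(G))
&\supseteq\rho^{q-b}H^0(X_\eta,M_i)^{q-b}\cdot H^0(X_\eta,\omega_X(G))\\
&=\rho^{q-b}H^0(X_\eta,\omega_X(G+(q-b)M_i))\\
&\supseteq\rho^{q}H^0(X_\eta,\omega_X(qM_i+G-bL)).
\end{align*}
Multiply by $\gamma$ and apply $\Tr^e$. By Lemma \ref{lift} and the
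Claim,
$$\rho\,H^0(X_\eta,M_{i+1})\subseteq W(K_X+L)\subseteq V(K_X+L).$$
This proves \eqref{induction}.

Finally, choose $c$ such that $cK_X-H$ has a nonzero section. Let
$\sigma$ be its product with a nonzero section of $H$.
\end{proof}

\section{Seshadri Constants}

In this section, varieties are defined over an arbitrary
algebraically closed field of characteristic $p$. We will apply the
results over $\bar\kappa$.

Let $Y$ be a normal projective variety of dimension $r\geqslant 1$,
let $H$ be a nef Cartier divisor, and let $\theta:\omega_Y\to\cO_Y(H)$
be a morphism. Let $Y^\circ$ be a smooth open set on which $\theta$ is
an isomorphism and $|H|$ is base point free and unramified. Fix a
positive integer $\Lambda$. We call a closed irreducible subvariety
$\Sigma$ \textbf{saturated} if it meets $Y^\circ$ and every closed
point $w$ of some dense open subset of $\Sigma$ lies on an integral
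curve $C_w\subseteq\Sigma$ with
$$H\cdot C_w\leqslant\Lambda\mult_wC_w.$$

\begin{lemma}\label{bounded}
There is an integer $c(r,\Lambda)$, depending only on $r$ and
$\Lambda$, with the following property. If $Y$ has a saturated
subvariety, then it has a subvariety $Y'$ of some dimension $r'>0$
with $0<H^{r'}\cdot Y'\leqslant c(r,\Lambda)^{r'}$.
\end{lemma}

\begin{proof}
Put $\Theta=(r+3)\Lambda+r$ and $c_0=(r+1)\Theta^{r+1}$. Since $H$ is
nef and big, we can take $Y'=Y$ if $H^r\leqslant c_0^r$. So assume
that $H^r>c_0^r$.

Let $\Sigma$ be a saturated subvariety of minimal dimension. We will
find a member of a bounded multiple of $|H|$ that contains $\Sigma$
and is smooth at its general points, and then use induction on $r$.

Replace $H$ by a suitable member of $|H|$, and regard
$\cL_t=H^0(Y,\cO_Y(tH))$ as a space of rational functions. We can
choose an open set $U\subseteq Y^\circ\setminus H$ meeting $\Sigma$,
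with \'etale coordinates $y_1,\dots,y_r\in\cL_1$, such that $C_w$
exists for all closed points $w\in\Sigma\cap U$. The function
$J=\theta(dy)$ is a unit on $U$.

\vspace{0.3cm}\emph{Step 1.} We show that
\begin{equation}\label{operations}
J\partial_i\cL_t\subseteq\cL_{t+2r},\qquad\text{and}\qquad
Jf_\alpha\in\cL_{r+3}\ \text{ if } f\in\cL_q \text{ and } q\geqslant r.
\end{equation}

If $f\in\cL_t$, the poles of $df$ on the smooth locus are bounded by
$(t+1)H$. So the poles of
$\partial_if\,dy=\pm df\wedge\bigwedge_{j\neq i}dy_j$ are bounded by
$(t+2r-1)H$. If $f\in\cL_q$, the poles of
$f\prod y_i^{q-1-\alpha_i}dy$ are bounded by
$(q+r(q-1)+2r)H\leqslant(r+2)qH$. By \eqref{expansion}, those of
$f_\alpha\,dy$ are bounded by $(r+2)H$. Applying $\theta$ gives
\eqref{operations}.

\vspace{0.3cm}\emph{Step 2.} Let $0\neq g\in\cL_t$, and let
$w\in\Sigma\cap U$ be a closed point with $\mu=\ord_wg>\Theta t$. We
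show that $\ord_{w'}g\geqslant\mu/\Theta$ for all closed points
$w'\in C_w\cap U$.

Let $i=\lceil\Theta q/\mu\rceil$ and $f=g^i$. For $q\gg 0$ we have
$f\in\cL_q$ and $\ord_wf\geqslant\Theta q$. By Lemma \ref{local}(2),
each $Jf_\alpha\in\cL_{r+3}$ has order greater than $(r+3)\Lambda$ at
$w$. Intersecting its divisor with $C_w$ shows that it vanishes on
$C_w$. By Lemma \ref{local}(1), $i\ord_{w'}g\geqslant q$. Now let
$q\to\infty$.

\vspace{0.3cm}\emph{Step 3.} We find $t>0$ and $0\neq g\in\cL_t$ whose
order $\ord_\Sigma g$ at the generic point of $\Sigma$ is at least
$(r+1)t$.

Fix a closed point $w\in\Sigma\cap U$. Since $H^r>c_0^r$, a dimension
count gives $t>0$ and $0\neq g\in\cL_t$ with $\ord_wg\geqslant c_0t$.
For $0\leqslant j\leqslant r+1$, let $B_j$ be the closed subset of
$\Sigma\cap U$ where the order of $g$ is at least $c_0t/\Theta^j$.
Choose irreducible components $\Sigma_j$ of $B_j$ with
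$w\in\Sigma_0\subseteq\dots\subseteq\Sigma_{r+1}$. For dimension
reasons, $\Sigma_j=\Sigma_{j+1}$ for some $j\leqslant r$.

By Step 2, $C_{w'}\cap U\subseteq B_{j+1}$ for all closed points
$w'\in\Sigma_j$. If $w'$ lies on no other component of $B_{j+1}$, then
$C_{w'}$ is contained in the closure of $\Sigma_j$. This closure is
therefore saturated, so it equals $\Sigma$. The order at the generic
point of $\Sigma$ is the order at a general closed point, and hence
$\ord_\Sigma g\geqslant(r+1)t$. In particular $\Sigma\neq Y$, and so
$r\geqslant 2$.

\vspace{0.3cm}\emph{Step 4.} Put $b=2r^3+r+3$. We find $\Gamma\in|bH|$
that contains $\Sigma$ and is smooth at its general points.

Let $\fp$ be the maximal ideal at the generic point of $\Sigma$. Take
a power $q_0$ of $p$ with $q_0>\ord_\Sigma g$. Some power $f$ of $g$
satisfies $rq_0\leqslant\ord_\Sigma f<(r+1)q_0$. Then
$f\in\cL_{q_0}$ by Step 3, and $f\in\fp^{[q_0]}$ by Lemma
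\ref{local}(2). Let $q\geqslant q_0$ be the largest power of $p$ with
$f\in\fp^{[q]}$. The ideal $f^{[1/q]}$ is contained in $\fp$ but not
in $\fp^{[p]}$, and its order is at most $r$. By \eqref{operations} it
is generated by elements of $\cL_{r+3}$.

One of these generators $h$ has an iterated partial derivative of
order at most $r^2$ that is not in $\fp$. If $p>r$, take $h$ of order
at most $r$ and use its Taylor expansion at a general point of
$\Sigma$. If $p\leqslant r$, take $h\notin\fp^{[p]}$ and write
$h=\sum h_\beta^py^\beta$ as in \eqref{expansion}. For $\beta$ of
maximal degree with $h_\beta\notin\fp$, we have
$\partial^\beta h\equiv\beta!\,h_\beta^p\not\equiv 0$ modulo $\fp$,
and $|\beta|\leqslant r(p-1)\leqslant r^2$.

Since $J$ is a unit, the same holds with the operators
$\delta_i=J\partial_i$ in place of the $\partial_i$. Take a shortest
word with $\delta_{i_1}\cdots\delta_{i_n}h\notin\fp$. Then
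$1\leqslant n\leqslant r^2$. The function
$h'=\delta_{i_2}\cdots\delta_{i_n}h$ lies in $\fp\cap\cL_b$, and
$\partial_{i_1}h'\notin\fp$. We take
$\Gamma=\operatorname{div}(h')+bH$.

\vspace{0.3cm}\emph{Step 5.} Let $\nu:Y_1\to\Gamma$ be the
normalization of the component containing $\Sigma$. Since $Y$ is
normal, it is Cohen-Macaulay at all points of codimension at most two.
On the Cohen-Macaulay locus, duality, adjunction and $\theta$ give
$$\nu_*\omega_{Y_1}\to\omega_\Gamma=\omega_Y(\Gamma)|_\Gamma
\to\nu_*\cO_{Y_1}((b+1)H).$$
This map is $\cO_{Y_1}$-linear, because $\nu$ is birational onto its
image and the target is torsion free. It is defined outside a set of
codimension two in $Y_1$. Hence it extends to a morphism
$\omega_{Y_1}\to\cO_{Y_1}(H_1)$, where $H_1=(b+1)\nu^*H$, and this is
an isomorphism over the smooth locus of $\Gamma\cap U$.

With this open set, the strict transform of $\Sigma$ is saturated for
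$H_1$ and $(b+1)\Lambda$. Apply the induction hypothesis to $Y_1$ and
take the image in $Y$ of the resulting subvariety. This proves the
lemma with $c(1,\Lambda)=c_0$ and
$$c(r,\Lambda)=\max\{c_0,\ c(r-1,(b+1)\Lambda)\}.\qedhere$$
\end{proof}

\begin{theorem}\label{seshadri}
Let $Z$ be a normal projective variety of dimension $d\geqslant 1$.
Let $D$ be a nef and big Cartier divisor such that $D-K_Z$ is linearly
equivalent to an effective divisor. Put $h_d=c(d,2d+3)$. Then
$\epsilon(D;z)\geqslant 1/h_d$ for all $z$ in a dense open set. If
$d=2$, then $\epsilon(D;z)\geqslant 2/3$ for all $z$ in a dense open
set.
\end{theorem}

\begin{proof}
Suppose that $j\epsilon(D;z)>d+1$ at a smooth point $z$. Take $G$ as
in Lemma \ref{jets} and a nonzero $\gamma\in H^0(Z,bD-G)$ for some
$b$. By Lemmas \ref{jets} and \ref{local}(3), for $q\gg 0$ the space
$$\Tr^e\big(\gamma H^0(Z,\omega_Z(G+(jq-b)D))\big)\subseteq
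H^0(Z,\omega_Z(jD))$$
separates $1$-jets at $z$. Hence $|(j+1)D|$ is generically unramified.

Let $h$ be the least positive integer such that $|jD|$ is generically
unramified for all $j\geqslant h$. If $z$ lies in the smooth open set
where $|hD|$ is free and unramified, then for every curve $C$ through
$z$ some member of $|hD|$ contains $z$ but not $C$. So
$\epsilon(D;z)\geqslant 1/h$, and it remains to show that
$h\leqslant h_d$.

We may assume that $h\geqslant 5$. By the first paragraph and the
minimality of $h$, we have $(h-2)\epsilon(D;z)\leqslant d+1$ at every
smooth point. So $H=(h+1)D$ satisfies $\epsilon(H;z)\leqslant 2d+2$
at every smooth point. Moreover, $|H|$ is generically unramified, and
there is a nonzero map $\omega_Z\to\cO_Z(D)\to\cO_Z(H)$. Thus $Z$
itself is saturated for $\Lambda=2d+3$. Lemma \ref{bounded} gives
$0<(h+1)^{r'}D^{r'}\cdot Y'\leqslant h_d^{r'}$. Since $D^{r'}\cdot Y'$
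is an integer, $h+1\leqslant h_d$.

For $d=2$ we use adjunction and the Hodge index theorem, as in
\cite{BS}. Replace $Z$ by its minimal resolution. By the negativity
lemma, we still have $D\sim K_Z+E_1$ with $E_1$ effective. Write
$D\sim_{\mathbb Q}G+E_2$ with $G$ ample and $E_2$ effective. Let $z$
lie outside $E_1\cup E_2$, let $C$ be an integral curve through $z$,
and put $\delta=D\cdot C\geqslant 1$ and $\mu=\mult_zC$. Then
$C^2\leqslant\delta^2$ and
$$\mu(\mu-1)\leqslant C^2+K_Z\cdot C+2\leqslant\delta^2+\delta+2.$$
So $\mu\leqslant\delta+1$. Hence $\delta/\mu\geqslant 2/3$ unless
$\delta=1$ and $\mu=2$.

The integral curves not contained in $E_2$ with $\delta=1$ have
bounded $G$-degree. They fall into finitely many numerical classes,
and the singular points of the curves in one class form a
constructible set. Suppose that this set contains a dense open set
$U$. Take a curve $C$ of the class that meets $U$, a smooth point $z$
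of $C$ in $U$, and a curve $C'$ of the class that is singular at $z$.
Then $C'\neq C$ and $2\leqslant C\cdot C'=C^2\leqslant 1$, which is
absurd. So these sets are not dense.
\end{proof}

The recursion in Lemma \ref{bounded} gives $h_d=d^{O(d^2)}$ as
$d\to\infty$.

\section{Main Results}

The fiber $X_\eta$ may be geometrically non-reduced. The following
lemma lets us descend birationality from its reduced geometric
components; compare \cite[Section 2.5]{LZ}.

\begin{lemma}\label{fields}
Let $\mathbb K'=\mathbb K\kappa'$ be a compositum of extensions of
$\kappa$, with $\kappa'/\kappa$ finite. Let $T:\mathbb K'\to\mathbb K$
be a nonzero $\mathbb K$-linear map, and let $V'\subseteq\mathbb K'$
be a nonzero $\kappa'$-subspace. Then $T(V')\neq 0$. Suppose that a
field $\kappa\subseteq\mathbb L\subseteq\mathbb K$ contains all ratios
of elements of $T(V')$. Then $\mathbb L\kappa'$ contains all ratios of
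elements of $V'$, and $\mathbb L\kappa'\cap\mathbb K=\mathbb L$.
\end{lemma}

\begin{proof}
The space $V'$ spans $\mathbb K'$ over $\mathbb K$, so $T(V')\neq 0$.
Choose $v_0\in V'$ with $T(v_0)\neq 0$. Replacing $V'$ by $v_0^{-1}V'$
and $T$ by $v\mapsto T(v_0v)/T(v_0)$, we may assume that
$\kappa'\subseteq V'$ and $T(V')\subseteq\mathbb L$.

Choose a basis $b_1=1,b_2,\dots,b_n\in\kappa'$ of $\mathbb K'$ over
$\mathbb K$. The form $T(vw)$ is nondegenerate, so the matrix
$(T(b_ib_j))$ is invertible, and its entries lie in $\mathbb L$. For
$v\in V'$, all $T(vb_j)$ lie in $\mathbb L$. Hence
$V'\subseteq\bigoplus\mathbb Lb_i$. In particular this direct sum
contains $\kappa'$, so it is the field $\mathbb L\kappa'$. Its
intersection with $\mathbb K=\mathbb Kb_1$ is $\mathbb L$.
\end{proof}

Assume that $d\geqslant 1$, and fix $l$ with
$R=H^0(X_\eta,lK_X)\neq 0$. Let $Z_1$ be the normalization of a
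reduced irreducible component of $X_\eta\times_\kappa\bar\kappa$. Let
$Z\to Z_1$ be the normalized blow-up of the base ideal of $R$. Then
$R$ generates an invertible subsheaf $N\subseteq\cO_Z(lK_X)$. Put
$D=N/l$.

\begin{proposition}\label{sections}
Suppose that $\epsilon(D;z)\geqslant\epsilon$ for all $z$ in a dense
open subset $Z^\circ$ of the smooth locus of $Z$. Let $j\geqslant 1$.
\begin{enumerate}
\item If $j\epsilon>d$, then $W((j+1)K_X)\neq 0$.
\item If $d=2$, $D^2\geqslant 1$, $\epsilon=2/3$ and $j\geqslant 3$,
then $W((j+1)K_X)\neq 0$.
\item If $j\epsilon>2d$, then $W((j+1)K_X)$ is birational.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $c$ and $\sigma$ as in Proposition \ref{tower}, and let $\tau$ be
the section of $lK_X-N$ given by the inclusion of $N$. Shrink
$Z^\circ$ so that $\sigma$ and $\tau$ have no zero on it. Fix $u$ so
large that
$$\lambda=\frac{jul}{c+ul}$$
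satisfies $\lambda\epsilon>d$, $\lambda>23/8$ or $\lambda\epsilon>2d$
in case (1), (2) or (3), respectively.

\vspace{0.3cm}\emph{Step 1.} Let $S\subseteq Z^\circ$ consist of $r$
points, where $r$ is $1$ or $2$. We construct a space of traces
adapted to $S$.

For every sufficiently large finite extension $\kappa'$ of $\kappa$
in $\bar\kappa$, the variety $Z$, its map to $X_\eta$ and the points
of $S$ are defined over $\kappa'$. The resulting model $Z'$ is normal
with function field $k(X)\kappa'$. Embed $Z'$ in a projective space
over $X_\eta$, take its closure over $X$, and normalize. This gives a
generically finite morphism $\pi:Y\to X$ with $Y_\eta=Z'$. The points
of $S$ are smooth points of $Y$ of codimension $d$.

Let $G$ be sufficiently ample on $Y$. Then Lemma \ref{lift} applies,
and so does Lemma \ref{jets} on $Y_\eta$. By Fujita vanishing we also
have $H^i(Y_\eta,\omega_Y(G+nN))=0$ for $i>0$ and $n\geqslant -d$. The
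Koszul complex of the surjection $R\otimes\cO_{Y_\eta}\to N$ then
shows that
$$R^n\cdot H^0(Y_\eta,\omega_Y(G))=\tau^nH^0(Y_\eta,\omega_Y(G+nN))
\qquad(n\geqslant 0).$$

Since $\pi^*K_X$ is big, there is $b_0$ such that we can fix a nonzero
section $\gamma_b\in H^0(Y,bK_X-G)$ for each $b\geqslant b_0$. For
$q\gg 0$, write $jq=b+(c+ul)i$ with $b_0\leqslant b<b_0+c+ul$. Put
$$n=ui,\qquad f=\gamma_b\sigma^i\tau^n,\qquad
V'=\Tr^e\big(fH^0(Y_\eta,\omega_Y(G+nN))\big).$$
Then $V'$ is a $\kappa'$-subspace of
$H^0(Y_\eta,\omega_Y(jK_X))$. Proposition \ref{tower} gives
$\sigma^iR^n\subseteq V((c+ul)iK_X)$. So by Lemma \ref{lift},
\begin{equation}\label{inclusion}
T(V')\subseteq W((j+1)K_X).
\end{equation}
As $q\to\infty$, the order of $f$ at the points of $S$ stays bounded,
and $nl=\lambda q+O(1)$.

\vspace{0.3cm}\emph{Step 2.} We prove (1) and (2).

By Lemmas \ref{jets} and \ref{local}(3), for $q\gg 0$ we have
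\begin{equation}\label{surjection}
V'\twoheadrightarrow\bigoplus_{z\in S}\omega_Y(jK_X)\otimes\cO/\fm_z^s
\qquad\text{if }\lambda\epsilon/r>d+s-1.
\end{equation}
In case (1), take $r=s=1$. Then $V'\neq 0$, and we conclude by Lemma
\ref{fields} and \eqref{inclusion}.

In case (2), take $S=\{z\}$. Since $D^2\geqslant 1$, there are $h>0$
and a nonzero $g\in H^0(Z,hN)$ with $\mu=\ord_zg\geqslant 3hl/4$. We
choose $\kappa'$ so that $g$ is defined over it. Let
$t=\lfloor 3q/(4\mu)\rfloor$. Then $thl\leqslant q$, and $fg^t$ has
order $3q/4+O(1)$ at $z$. By Lemma \ref{jets}, the sections of
$\omega_Y(G+(n-th)N)$ on $Y_\eta$ generate jets at $z$ of order at
least $\frac23(\lambda-1)q+O(1)$. Since
$\frac34+\frac23(\lambda-1)>2$, Lemma \ref{local}(3) gives such a
section $\phi$ with $\Tr^e(fg^t\phi)\neq 0$ when $q\gg 0$. So again
$V'\neq 0$.

\vspace{0.3cm}\emph{Step 3.} We prove (3).

By (1), $W((j+1)K_X)\neq 0$. Let $\mathbb L\subseteq k(X)$ be the
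field generated over $\kappa$ by the ratios of its elements. We claim
that $\mathbb L\bar\kappa=\bar\kappa(Z)$.

If not, the subfield $\mathbb L\bar\kappa$ defines a dominant rational
map $Z\dashrightarrow Z_0$ that is not birational. Shrink $Z^\circ$ so
that this map is a flat morphism on it. Some length two subscheme
$\zeta\subseteq Z^\circ$ lies in the fiber over a point $z_0$. Apply
Step 1 to the support $S$ of $\zeta$. Since
$\lambda\epsilon>2d\geqslant d+1$, we can use \eqref{surjection} with
$(r,s)=(2,1)$ or $(1,2)$. It gives two elements of
$V'\otimes_{\kappa'}\bar\kappa$ whose ratio is regular along $\zeta$
and not constant on $\zeta$. By \eqref{inclusion} and Lemma
\ref{fields}, this ratio lies in
$\mathbb L\bar\kappa=\bar\kappa(Z_0)$. By faithful flatness it is
regular at $z_0$, so it is constant on $\zeta$. This contradiction
proves the claim.

Hence $k(X)\subseteq\mathbb L\kappa'$ for all sufficiently large
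$\kappa'$. Carry out Step 1 with such a field and a single point, so
that $V'\neq 0$. Lemma \ref{fields} gives
$k(X)=\mathbb L\kappa'\cap k(X)=\mathbb L$.
\end{proof}

We use two results on varieties over imperfect fields. First, let $S$
be a regular projective variety over $\kappa$, and let $\bar S$ be the
normalization of a reduced irreducible component of
$S\times_\kappa\bar\kappa$. Then $K_S|_{\bar S}-K_{\bar S}$ is
linearly equivalent to an effective divisor. This is \cite{T1},
applied over the field $H^0(S,\cO_S)$; see also
\cite[Section 2.4]{LZ}. Second, a regular projective surface over
$\kappa$ with big canonical divisor has a birational morphism onto a
regular projective surface with semiample canonical divisor. This
follows from the minimal model program \cite{T2} and the abundance
theorem \cite{T3}.

\begin{theorem}\label{main}
Let $X$ be a smooth projective variety of general type over an
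algebraically closed field of characteristic $p>0$, with generic
Albanese fiber $X_\eta$ of dimension $d$. Then $|mK_X+P|$ induces a
birational map for every $P\in\Pic^0(A)$ in each of the following
cases:
\begin{enumerate}
\item $K_X$ is nef on $X_\eta$ and $m\geqslant M(d)$, where $M(0)=6$
and $M(d)=6dh_d+6$ for $d\geqslant 1$;
\item $d=2$ and $m\geqslant 12$;
\item $d\leqslant 1$ and $m\geqslant 9$;
\item $d\leqslant 1$, $m\geqslant 6$, and either $p>2$ or $X\to a(X)$
is separable;
\item $|lK_{X_\eta}|$ is generically finite and $m\geqslant 3dl+6$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call an integer $m_0$ admissible if $W(mK_X)\neq 0$ for all
$m\geqslant m_0$ and $W(2m_0K_X)$ is birational. By Proposition
\ref{criterion}, the conclusion then holds for all $m\geqslant 3m_0$.

\vspace{0.3cm}\emph{Step 1.} Suppose that $d=0$ and $m\geqslant 2$.
Apply Lemma \ref{lift} with $Y=X$, $L=(m-1)K_X$, $M=0$ and $q\gg 0$.
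Since $X_\eta=\operatorname{Spec}k(X)$ and the trace is surjective, we
get $W(mK_X)=H^0(X_\eta,mK_X)$. So $2$ is admissible, which recovers
the bound of \cite{LZ}. From now on, $d\geqslant 1$.

\vspace{0.3cm}\emph{Step 2.} We prove (5) and (1). By Proposition
\ref{sections}(1) and (3), if $\epsilon(D;z)\geqslant 1/h$ on a dense
open set for a positive integer $h$, then $dh+2$ is admissible.

In case (5), $|N|$ is base point free and generically finite. At a
smooth point $z$ that is isolated in its fiber, we have
$\epsilon(N;z)\geqslant 1$. So we can take $h=l$.

In case (1), Theorem \ref{seshadri} applies to the pull-back of $K_X$
to $Z_1$. On $X_\eta$, write $K_X\sim_{\mathbb Q}G+E$ with $G$ ample
and $E$ effective. For $l$ sufficiently divisible, $\frac l2(K_X+G)$
is base point free on $X_\eta$, and multiplication by a section of
$\frac l2E$ embeds its sections in $R$. Hence $D-\frac12(K_X+G)$ is
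$\mathbb Q$-linearly equivalent to an effective divisor on $Z$. For
every curve $C$ not contained in this divisor,
$D\cdot C\geqslant\frac12K_X\cdot C$. So we can take $h=2h_d$.

\vspace{0.3cm}\emph{Step 3.} We prove (2). Let $X_\eta\to S$ be a
birational morphism onto a regular surface with $K_S$ semiample, and
choose $l$ with $lK_S$ base point free. Then $D$ is the pull-back of
$K_S$, so $D^2\geqslant 1$. By Theorem \ref{seshadri} applied to
$\bar S$, we have $\epsilon(D;z)\geqslant 2/3$ on a dense open set.
Proposition \ref{sections}(2) gives $W(mK_X)\neq 0$ for
$m\geqslant 4$. Since $7\cdot\frac23>4$, Proposition \ref{sections}(3)
shows that $W(8K_X)$ is birational. So $4$ is admissible.

\vspace{0.3cm}\emph{Step 4.} We prove (3) and (4). Now $K_X$ is ample
on the curve $X_\eta$. For $l\gg 0$, the divisor $D$ is its pull-back
to $Z$, and $\epsilon(D;z)=\deg D\geqslant 1$. By Proposition
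\ref{sections}, $3$ is admissible, and $2$ is admissible if
$\deg D\geqslant 2$.

Let $\kappa_0=H^0(X_\eta,\cO_{X_\eta})$. The curve $X_\eta$ is
geometrically irreducible over $\kappa_0$. Its geometric multiplicity
is a power $p^s$ of $p$, and $s=0$ if $X\to a(X)$ is separable. By
Riemann-Roch over $\kappa_0$,
$$p^s\deg D=\deg K_{X_\eta}=-2\chi(\cO_{X_\eta}).$$
So in case (4) the integer $\deg D$ is even, and $2$ is admissible.
\end{proof}

\end{document}
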